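\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\non}{{\sim}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mt}[1]{\mathtt{#1}}
\newcommand{\Not}{\mathtt{not}\ }
\newcommand{\eps}{\varepsilon}
\newcommand{\AND}{\mathrm{And}}
\newcommand{\OR}{\mathrm{Or}}
\newcommand{\case}[1]{\par\smallskip\noindent\emph{#1}}

\title{Defeasible Logic and Stable Models without Decisiveness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Defeasible logic can be represented by a logic meta-program. Antoniou,
Billington, Governatori and Maher showed that the sceptical conclusions of
this program under the stable model semantics are those of the logic,
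provided that the theory is decisive, that is, free of dependency cycles.

We determine how far this correspondence extends. We define a condition on
signed dependency graphs, called balance, and prove that a graph is balanced
if and only if the correspondence holds for every theory with that graph.
Balance can be tested in polynomial time in the absence of defeaters, and is
coNP-complete in general. For an individual theory, deciding whether the
correspondence holds is NP-complete. Finally, we give a second meta-program,
with a grounding of linear size, for which the correspondence holds for every
defeasible theory. The embedding results also cover infinite theories.
\end{abstract}

\section{Introduction}

Defeasible logic \cite{Nute,Billington} is a sceptical form of nonmonotonic
reasoning in which a rule may be overridden by rules for the opposite
conclusion. It derives positive conclusions $+\partial q$, saying that $q$ is
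defeasibly provable, and negative conclusions $-\partial q$, saying that the
attempts to prove $q$ fail. When rules are circular, a literal may receive
neither. The logic is used to model regulations and legal reasoning, and
logics of this family are often implemented by translation into logic
programs \cite{MaherDatalog,Governatori}.

The basic link with logic programming is a meta-program $\M$ due to Maher and
Governatori \cite{MG}. Antoniou, Billington, Governatori and Maher
\cite{ABGM} proved that, under Kunen's semantics \cite{Kunen87}, the program
$\M(D)$ gives exactly the conclusions of a theory $D$. For stable models they
proved
\begin{equation}\tag{$*$}
\begin{aligned}
D\vdash+\partial q &\iff \mt{defeasibly}(q)\text{ is in every stable model of }\M(D),\\
D\vdash-\partial q &\iff \mt{defeasibly}(q)\text{ is in no stable model of }\M(D),
\end{aligned}
\end{equation}
and the same for definite conclusions, when $D$ is finite and
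\emph{decisive} \cite[Theorems 5.2 and 5.3]{ABGM}. They also showed that
$(*)$ can fail otherwise. Decisiveness forbids all recursion, and forces every
literal to be either proved or refuted.

Later work has related other defeasible logics to the well-founded semantics
\cite{Maier,MaherDatalog}, and has extended the meta-program to mixed proof
standards \cite{GM}. As far as we know, decisiveness has remained the best
condition established for $(*)$. In this paper we show the following.
\begin{enumerate}
\item For the unchanged meta-program, $(*)$ holds for all theories with a
given signed dependency graph if and only if that graph is \emph{balanced}
(Theorem~\ref{main}). So no condition on this graph can do better. Each line
of $(*)$ is characterized separately. Without defeaters, balance is a simple
parity condition (Corollary~\ref{parity}).
\item Balance is coNP-complete, and the validity of $(*)$ for a single theory
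is NP-complete (Theorem~\ref{complexity}).
\item There is a meta-program $\M_2$, taking the same input as $\M$, for
which $(*)$ holds with no condition on $D$ (Theorem~\ref{double}).
\end{enumerate}

Several ideas come from the theory of logic programs. Tightness is due to
Fages \cite{Fages}. Parity conditions that make two-valued and three-valued
semantics agree were found by Kunen \cite{Kunen89} and Dung \cite{Dung}; see
also \cite{Turner,MaherSignings}. The sufficiency of the condition in
Corollary~\ref{parity} is an adaptation of their results. The exact criterion
is weaker than that condition, because priorities tie a literal to its
complement and can make even an odd cycle harmless. Papadimitriou and
Yannakakis \cite{PY} asked, and answered, which structures of programs
guarantee the existence of a fixpoint, and our question is modelled on
theirs. The program $\M_2$ applies to defeasible logic the known device of
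representing a partial interpretation by two copies of each atom
\cite{DM,Fitting02,Janhunen}.

Section 2 presents defeasible logic and defines balance. Section 3 recalls
stable models, and Section 4 gives the two translations. The results are
proved in Section 5.

\section{Defeasible Logic}

\subsection{Formal Definition}

Fix a set of propositional atoms. A literal is an atom or its negation, and
$\non q$ is the complement of the literal $q$. A rule $r$ has a unique label,
a finite set $A(r)$ of literals as antecedent, and a literal as head. It is
\emph{strict} ($\to$), \emph{defeasible} ($\Rightarrow$) or a \emph{defeater}
($\leadsto$). For a set $R$ of rules, $R[q]$ consists of the rules with head
$q$, $R_s[q]$ of the strict ones among them, and $R_{sd}[q]$ of those that
are not defeaters.

A \emph{defeasible theory} is a triple $D=(F,R,>)$, where $F$ is a set of
literals (the facts), $R$ is a set of rules, and $>$ is a superiority
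relation on $R$ with no infinite ascending chain $r_1<r_2<\cdots$. For finite
$R$ this is the usual requirement of acyclicity. We allow infinite theories,
such as the ground instances of rules with function symbols. A finite theory
is understood to have finitely many atoms.

\subsection{Proof Theory and its Bottom-Up Characterization}

A \emph{claim} is an expression $\Delta q$ or $\partial q$, referring to
definite or defeasible provability of $q$. A \emph{conclusion} $\eps x$ is a
claim $x$ with a sign $\eps$. We identify the signs with $1$ and $-1$.

A \emph{valuation} maps claims to $-1$ (false), $0$ (undecided) or $1$
(true). It is \emph{total} if it omits the value $0$. Formulas are evaluated
in Kleene's logic: $\wedge$ is minimum, $\vee$ is maximum, and $\neg$ changes
sign. The empty conjunction is $1$ and the empty disjunction is $-1$. Put
$B_r=\bigwedge_{a\in A(r)}\partial a$ and
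\begin{align*}
\gamma_q&=\Bigl(\bigvee_{r\in R_{sd}[q]}B_r\Bigr)\wedge
 \bigwedge_{s\in R[\non q]}\Bigl(\neg B_s\vee
 \bigvee_{t\in R_{sd}[q],\ t>s}B_t\Bigr),\\
\varphi_{\Delta q}&=[q\in F]\vee\bigvee_{r\in R_s[q]}\ \bigwedge_{a\in A(r)}\Delta a,\\
\varphi_{\partial q}&=\Delta q\vee(\neg\Delta\non q\wedge\gamma_q),
\end{align*}
where $[q\in F]$ is $1$ if $q\in F$ and $-1$ otherwise. We call the second
bracket in $\gamma_q$ the \emph{conjunct of $s$}.

A \emph{derivation} is a finite sequence of conclusions in which $\eps x$ may
occur only if $\varphi_x$ has value $\eps$ under the valuation recording the
earlier conclusions. Spelling this out gives the four inference conditions
for $\pm\Delta$ and $\pm\partial$ in \cite[Section 2.3]{ABGM}.

Write $I\sqsubseteq J$ if $J(x)=I(x)$ whenever $I(x)\ne0$. The operator
$\Phi$ given by $\Phi(I)(x)=I(\varphi_x)$ is monotone for $\sqsubseteq$. Its
least fixpoint $I_D$ is the limit of the \emph{Kleene sequence} $(I_\lambda)$,
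obtained by iterating $\Phi$, transfinitely if necessary, from the zero
valuation. We write
\[
D\vdash\eps x\quad\text{iff}\quad I_D(x)=\eps .
\]
For finite theories this is derivability \cite[Section 2.4]{ABGM}. For
infinite theories it is our definition, and it may give more than finite
derivations do. The theory is \emph{complete} if $I_D$ is total.

Call $I$ \emph{self-supporting} if $I\sqsubseteq\Phi(I)$. Such valuations
correspond to the supported trap spaces of \cite{Trinh}. They are closed
under $\Phi$ and under unions of chains. By Zorn's lemma each of them extends
to a maximal one, and a maximal one is a fixpoint of $\Phi$.

\subsection{Balanced Dependency Graphs}

A finite theory is \emph{decisive} if its atom dependency graph is acyclic.
This graph links the atom in the head of each rule to the atoms in its
antecedent.\footnote{The definition in \cite{ABGM} mentions only strict rules,
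but the proofs there, and the example $p\Rightarrow p$, require all rules. We
use that reading.} We need a finer graph.

The \emph{signed dependency graph} $G(D)$ has the literals as vertices. It has
\begin{itemize}
\item a positive arc from $a$ to $q$ if $a\in A(r)$ for some $r\in R_{sd}[q]$;
\item a negative arc from $a$ to $q$ if $a\in A(s)$ for some $s\in R[\non q]$.
\end{itemize}
A positive arc from $a$ to $q$ always comes with a negative arc from $a$ to
$\non q$. These two arcs are \emph{twins}, and both are called
\emph{twinned}. The remaining negative arcs are \emph{lone}; they arise only
from defeaters. By a \emph{dependency graph} we mean any signed directed
graph on the literals in which every positive arc has its twin.

The \emph{leaf} of an arc from $a$ is $\partial a$ if the arc is positive and
$\neg\partial a$ if it is negative. Once negations are moved inwards,
$\gamma_q$ is built by $\wedge$ and $\vee$ from the leaves of the arcs into
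$q$. The sign of a walk is the product of the signs of its arcs.

A dependency graph $G$ is \emph{tight} if it has no infinite backward walk
$q_0\leftarrow q_1\leftarrow\cdots$ of positive arcs. For finite $G$ this
means that no cycle consists of positive arcs only.

A \emph{core} of $G$ is a nonempty set $U$ of literals such that every
$q\in U$ receives an arc from $U$, and receives a twinned arc from $U$ if
$\non q\in U$. Cores will turn out to be the possible sets of undecided
literals.

A \emph{demand} in $U$ is a pair $(q,\eta)$ with $q\in U$ and $\eta=\pm1$. It
asks that $\partial q$ take the value $\eta$. For each arc of sign $\sigma$
from some $a\in U$ to $q$, the demand $(q,\eta)$ \emph{calls}
$(a,\eta\sigma)$, with one exception:
\begin{quote}
if $\eta=-1$ and $\non q\in U$, then lone arcs give no calls.
\end{quote}
A demand is \emph{contradictory} in $U$ if chains of zero or more calls lead
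from it to both $(a,1)$ and $(a,-1)$, for some $a$.

We say that $G$ is \emph{$\eps$-balanced} if it is tight and no demand
$(w,-\eps)$ is contradictory in any core. It is \emph{balanced} if this holds
for both signs $\eps$. The signed graph of a decisive theory is finite and
acyclic. Hence it has no core, and is balanced.

\section{Semantics of Logic Programs}

A logic program is a set of clauses
$h\leftarrow b_1,\dots,b_n,\Not c_1,\dots,\Not c_m$, and is identified with
its set of ground instances. Let $N$ be a set of ground atoms. The
\emph{reduct} with respect to $N$ keeps the clauses with no $c_i$ in $N$, and
deletes their negative premises. The set $N$ is a \emph{stable model} if it is
the least model of the reduct \cite{GL}.

The set $N$ is a \emph{supported model} if its elements are exactly the heads
of the clauses whose bodies hold in $N$. Every stable model is supported.
Conversely, a supported model is stable if there is no infinite sequence of
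atoms in which each term is the head of a clause having the next term as a
positive premise \cite{Fages}.

\section{Translations of Defeasible Theories into Logic Programs}

Both translations describe $D$ as in \cite{ABGM}. There is a clause
$\mt{fact}(q)$ for each $q\in F$, and a clause $\mt{sup}(r,s)$ whenever
$r>s$. A rule $r$ with head $q$ and antecedent list $B$ is recorded as
$\mt{strict}(r,q,B)$, $\mt{defeasible}(r,q,B)$ or $\mt{defeater}(r,q,B)$. The
predicate $\mt{supportive\_rule}$ is the union of the first two, and
$\mt{rule}$ is the union of all three. These predicates, and list membership,
have the same meaning in every stable model. We always regard them as
evaluated: ground clauses with a false premise of this kind are dropped, and
true premises of this kind are deleted.

\subsection{The Original Meta-Program}

The meta-program $\M$ of \cite{MG,ABGM} consists of the following clauses.
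For a list $B$, we abbreviate by $\mt{definitely}[B]$ the conjunction of the
atoms $\mt{definitely}(Y)$ with $Y$ in $B$, and likewise for
$\mt{defeasibly}$.
\[
\begin{array}{lrcl}
c1&\mt{definitely}(X)&\leftarrow&\mt{fact}(X).\\
c2&\mt{definitely}(X)&\leftarrow&\mt{strict}(R,X,B),\ \mt{definitely}[B].\\
c3&\mt{defeasibly}(X)&\leftarrow&\mt{definitely}(X).\\
c4&\mt{defeasibly}(X)&\leftarrow&\mt{supportive\_rule}(R,X,B),\ \mt{defeasibly}[B],\\
  &&&\Not\mt{definitely}(\non X),\ \Not\mt{overruled}(R,X).\\
c5&\mt{overruled}(R,X)&\leftarrow&\mt{rule}(S,\non X,B),\ \mt{defeasibly}[B],\ \Not\mt{defeated}(S,\non X).\\
c6&\mt{defeated}(S,\non X)&\leftarrow&\mt{sup}(T,S),\ \mt{supportive\_rule}(T,X,B),\ \mt{defeasibly}[B].
\end{array}
\]
Together with the description of $D$ they form $\M(D)$.

A set $N$ of atoms determines a total valuation $X_N$, in which $\Delta q$ is
true iff $\mt{definitely}(q)\in N$, and $\partial q$ is true iff
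$\mt{defeasibly}(q)\in N$. We call $D$ \emph{$\eps$-exact} if, for every
claim $x$,
\[
D\vdash\eps x\iff X_N(x)=\eps\text{ for all stable models $N$ of }\M(D).
\]
It is \emph{exact} if this holds for both signs. In these terms, the theorem
of \cite{ABGM} says that decisive theories are exact.

\subsection{The Doubled Meta-Program}

The meta-program $\M_2$ contains the following clauses, once for
$(i,j)=(0,1)$ and once for $(i,j)=(1,0)$.
\[
\begin{array}{lrcl}
d1&\mt{definitely}_i(X)&\leftarrow&\mt{fact}(X).\\
d2&\mt{definitely}_i(X)&\leftarrow&\mt{strict}(R,X,B),\ \Not\mt{unproved}_i(R).\\
d3&\mt{unproved}_i(R)&\leftarrow&\mt{strict}(R,X,B),\ \mt{member}(Y,B),\ \Not\mt{definitely}_i(Y).\\
d4&\mt{discarded}_i(R)&\leftarrow&\mt{rule}(R,X,B),\ \mt{member}(Y,B),\ \Not\mt{defeasibly}_i(Y).\\
d5&\mt{defeasibly}_i(X)&\leftarrow&\mt{definitely}_i(X).\\
d6&\mt{defeasibly}_i(X)&\leftarrow&\mt{supportive\_rule}(R,X,B),\ \Not\mt{discarded}_i(R),\\
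  &&&\Not\mt{definitely}_j(\non X),\ \Not\mt{overruled}_i(X).\\
d7&\mt{overruled}_i(X)&\leftarrow&\mt{rule}(S,\non X,B),\ \Not\mt{discarded}_j(S),\ \Not\mt{defeated}_i(S).\\
d8&\mt{defeated}_i(S)&\leftarrow&\mt{sup}(T,S),\ \mt{rule}(S,\non X,B),\\
  &&&\mt{supportive\_rule}(T,X,C),\ \Not\mt{discarded}_i(T).
\end{array}
\]
Thus antecedents are tested through double negation, and opposing evidence is
read from the other copy. Conclusions are read from copy $0$: we take
$\mt{definitely}_0$ and $\mt{defeasibly}_0$ to be $\mt{definitely}$ and
$\mt{defeasibly}$.

The ground program $\M_2(D)$ has a bounded number of clauses, of bounded
length, for each literal, fact, rule, occurrence of an antecedent literal, and
pair in $>$. Its size is therefore linear in that of $D$.

\section{Properties of the Translations}

\subsection{Embedding of Balanced Theories}

Let $U(D)$ be the set of literals $q$ with $I_D(\partial q)=0$. We first
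relate the stable models of $\M(D)$ to the fixpoints of $\Phi$.

\begin{lemma}\label{models}
\begin{itemize}
\item[(a)] If $N$ is a stable model of $\M(D)$, then $X_N$ is a fixpoint of
$\Phi$, and so $I_D\sqsubseteq X_N$.
\item[(b)] Suppose that $I_D$ decides all claims $\Delta q$, and that no
infinite backward walk of positive arcs lies in $U(D)$. Then every total
fixpoint of $\Phi$ is $X_N$ for a stable model $N$.
\item[(c)] The hypotheses of (b) hold if $G(D)$ is tight.
\end{itemize}
\end{lemma}

\begin{proof}
In a supported model, $c6$ and $c5$ determine $\mt{defeated}$ and
$\mt{overruled}$ from $\mt{defeasibly}$. Substituting them into $c1$--$c4$
gives the equations $X_N(x)=X_N(\varphi_x)$. So $N\mapsto X_N$ is a bijection
from the supported models to the total fixpoints. This proves (a).

(b) Let $N$ be supported, and let $L\subseteq N$ be the least model of its
reduct. Suppose that $I_{\lambda+1}(x)=1$. Then some clause for the atom of
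$x$ has all its positive premises true under $I_\lambda$. Moreover it can be
chosen so that its negative premises hold in $N$, since
$I_\lambda\sqsubseteq X_N$. By induction, $L$ contains the atoms of all claims
true in $I_D$. These include all the $\mt{definitely}$ atoms of $N$.

Now let $\mt{defeasibly}(q)\in N\setminus L$. Then $q\in U(D)$. A clause
supporting this atom in $N$ survives in the reduct, so it has a positive
premise in $N\setminus L$. That premise is $\mt{defeasibly}(a)$ for some $a$
with a positive arc to $q$. Repeating the argument gives an infinite backward
walk in $U(D)$, which is excluded. Finally, the positive premises of $c5$ and
$c6$ are $\mt{defeasibly}$ atoms, so the other atoms of $N$ are in $L$ too.

(c) If $I_D(\Delta q)=0$, then a strict rule for $q$ has an antecedent $a$
with $I_D(\Delta a)=0$. Repeating this contradicts tightness.
\end{proof}

The next lemma explains the exception in the definition of calls: when
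$\non q$ has not failed, $q$ can be refuted without the help of defeaters.
The argument is of the kind used to prove the consistency of the logic
\cite{Billington}.

\begin{lemma}\label{priority}
Let $I$ and $J$ be valuations with $I(\gamma_{\non q})\ne-1$. Suppose that
\begin{itemize}
\item[(i)] $J(B_t)=1$ for all $t\in R_{sd}[\non q]$ with $I(B_t)\ne-1$;
\item[(ii)] $J(B_r)=-1$ for all $r\in R_{sd}[q]$ with $I(B_r)\ne1$.
\end{itemize}
Then $J(\gamma_q)=-1$.
\end{lemma}

\begin{proof}
The set $T=\{t\in R_{sd}[\non q]: I(B_t)\ne-1\}$ is nonempty. Choose $t\in T$
maximal for the transitive closure of $>$. Let $r\in R_{sd}[q]$ with $r>t$.
The conjunct of $r$ in $\gamma_{\non q}$ is not false under $I$. If
$I(B_r)=1$, this gives $t'\in T$ with $t'>r>t$, contrary to the choice of
$t$. Hence $I(B_r)\neq1$, and $J(B_r)=-1$ by (ii). Also $J(B_t)=1$ by (i). So
the conjunct of $t$ in $\gamma_q$ is false under $J$.
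\end{proof}

\begin{lemma}\label{core}
Let $I$ be a fixpoint of $\Phi$ that decides all claims $\Delta q$, and
suppose that $U=\{q:I(\partial q)=0\}$ is nonempty.
\begin{itemize}
\item[(a)] $U$ is a core of $G(D)$.
\item[(b)] If $(w,\eta)$ is not contradictory in $U$, then there is a
self-supporting $J\sqsupseteq I$ with $J(\partial w)=\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
For $q\in U$, the equation $I(\varphi_{\partial q})=0$ forces
$I(\Delta q)=I(\Delta\non q)=-1$ and $I(\gamma_q)=0$.

(a) Let $q\in U$. Some leaf of $\gamma_q$ has value $0$, so $q$ receives an
arc from $U$. Suppose that $\non q\in U$ and that $q$ receives no twinned arc
from $U$. Then $I(B_r)\ne0$ for all $r\in R_{sd}[q]\cup R_{sd}[\non q]$.
Lemma~\ref{priority} with $J=I$ gives $I(\gamma_q)=-1$, a contradiction.

(b) Put $J(\partial q)=\theta$ for each demand $(q,\theta)$ reachable from
$(w,\eta)$ by calls, and let $J$ agree with $I$ elsewhere. This is well
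defined by hypothesis. Claims decided by $I$ keep their values in $\Phi(J)$,
by monotonicity. So it suffices to show that $J(\gamma_q)=\theta$ for each
reachable $(q,\theta)$.

\case{Case 1: $\theta=1$ or $\non q\notin U$.} Every arc from $U$ to $q$ gives
a call. So each leaf of $\gamma_q$ with value $0$ under $I$ has value $\theta$
under $J$, and the other leaves keep their values. The map that sends $0$ to
$\theta$ and fixes $\pm1$ commutes with minima and maxima. Since
$I(\gamma_q)=0$, we get $J(\gamma_q)=\theta$.

\case{Case 2: $\theta=-1$ and $\non q\in U$.} Every twinned arc from $U$ to
$q$ gives a call. So $J$ makes true the undecided antecedents of the rules in
$R_{sd}[\non q]$, and makes false those of the rules in $R_{sd}[q]$.
Lemma~\ref{priority} gives $J(\gamma_q)=-1$.
\end{proof}

We can now prove that balance is sufficient. It is only needed on the
undecided part of the theory.

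\begin{theorem}\label{local}
Let $D$ satisfy the hypotheses of Lemma~\ref{models}(b). Suppose that no
demand $(w,-\eps)$ is contradictory in a core contained in $U(D)$. Then
$\M(D)$ has a stable model and $D$ is $\eps$-exact.

In particular, $D$ is $\eps$-exact if $G(D)$ is $\eps$-balanced, and $D$ is
exact if it is complete.
\end{theorem}

\begin{proof}
Let $J\sqsupseteq I_D$ be self-supporting, and extend it to a maximal
self-supporting valuation $X$. Then $X$ is a fixpoint. If it were not total,
its undecided literals would form a core inside $U(D)$, and
Lemma~\ref{core}(b) with $\eta=-\eps$ would contradict maximality. So $X$ is
total, and by Lemma~\ref{models}(b) it comes from a stable model. Taking
$J=I_D$ shows that a stable model exists.

If $I_D(x)=\pm1$, then all stable models give $x$ that value, by
Lemma~\ref{models}(a). If $I_D(x)=0$, then $x=\partial w$ with $w\in U(D)$.
Lemma~\ref{core} provides a self-supporting $J\sqsupseteq I_D$ with
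$J(x)=-\eps$, and hence a stable model giving $x$ the value $-\eps$. So $D$ is
$\eps$-exact.

The last two assertions follow, respectively, from Lemma~\ref{models}(c) and
from $U(D)=\emptyset$.
\end{proof}

\subsection{Necessity of Balance}

Given an unbalanced graph, we build a counterexample with exactly that graph.
All theories in this subsection have no facts and no strict rules. So no
claim $\Delta q$ is true at any stage of the Kleene sequence, and every
fixpoint $X$ satisfies $X(\partial q)=X(\gamma_q)$.

We use two groups of rules, in which $P$, $Q$ and $K$ are finite sets of
literals. The group $\AND(q;P,Q,K)$ consists of
\[
r:P\Rightarrow q,\qquad r_0:{}\Rightarrow\non q,\qquad
s_b:b\Rightarrow\non q\ \ (b\in Q),\qquad b\leadsto\non q\ \ (b\in K),
\]
with $r>r_0$ and $s_b>r$. If there are no other rules for $q$ and $\non q$,
then under every valuation
\begin{equation}\label{and}
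\gamma_q=\bigwedge_{a\in P}\partial a\wedge\bigwedge_{b\in Q\cup K}\neg\partial b,
\qquad
\gamma_{\non q}=\bigvee_{a\in P}\neg\partial a\vee\bigvee_{b\in Q}\partial b .
\end{equation}
The group $\OR(q;P,K)$ consists of
\[
r_0:{}\Rightarrow q,\qquad s:K\leadsto\non q,\qquad r_a:a\Rightarrow q\ \ (a\in P),
\]
with $r_a>s$. It gives
\begin{equation}\label{or}
\gamma_q=\bigvee_{a\in P}\partial a\vee\bigvee_{b\in K}\neg\partial b .
\end{equation}
Arcs that these groups do not use will be supplied by rules that have no
effect on the fixpoints.

\begin{lemma}\label{padding}
Suppose that for each atom $p$ the theory has a defeasible rule with empty
antecedent for $p$ or for $\neg p$. Add any defeasible rules and defeaters,
making each of them inferior to all old defeasible rules and superior to no
rule. Then every $\gamma_q$ keeps its value under every valuation.
\end{lemma}

\begin{proof}
The conjuncts of old rules do not change. Let $r_0$ be an old defeasible rule
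with empty antecedent and head $q$. In $\gamma_q$, the first disjunction is
true before and after the addition. The new conjuncts are true as well,
because $r_0$ is superior to the new rules.

In $\gamma_{\non q}$, the conjunct of $r_0$ equals the disjunction of the
$B_t$ over the old rules $t\in R_{sd}[\non q]$ with $t>r_0$. Its value is at
most that of the first disjunction, before and after the addition. It is also
at most that of each new conjunct, since these $t$ are superior to the new
rules. So in both theories $\gamma_{\non q}$ is the minimum of the old
conjuncts.
\end{proof}

To \emph{pad} a theory to a graph $G$ is to add, as in Lemma~\ref{padding}, a
rule $a\Rightarrow q$ for each positive arc of $G$ from $a$ to $q$, and a rule
$a\leadsto\non q$ for each lone arc of $G$ from $a$ to $q$. If the graph of
the old theory is contained in $G$, then the graph of the new one is $G$.

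\begin{lemma}\label{contradictory}
Let $(w,\eta)$ be contradictory in a core $U$ of $G$. Then there is a theory
$D$ with $G(D)=G$, finite if $G$ is finite, such that $I_D(\partial w)=0$ and
no stable model of $\M(D)$ gives $\partial w$ the value $\eta$.
\end{lemma}

\begin{proof}
Say that two demands \emph{clash} if they are $(q,1)$ and $(q,-1)$, or
$(q,\theta)$ and $(\non q,\theta)$. List the demands on two chains that
witness the contradiction, so that $z_0=(w,\eta)$ and each later term is
called by an earlier one. Cut the list at the first term $z_n$ that clashes
with an earlier term. Then $Z=\{z_0,\dots,z_{n-1}\}$ contains no clash.

We select a set $E$ of arcs within $U$. For each $i$ with $1\le i\le n$, take
one arc through which an earlier term calls $z_i$. For each $q\in U$, take one
arc from $U$ to $q$, twinned if $\non q\in U$. Finally, add the twin of every
selected twinned arc into a literal $q$ with $\non q\in U$. Let $P_q$, $Q_q$
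and $K_q$ be the sets of tails of the positive, the twinned negative, and the
lone arcs of $E$ into $q$. These sets are finite. We give rules for each atom
$p$ as follows.

\case{Case 1: neither $p$ nor $\neg p$ is in $U$.} Take the rule
${}\Rightarrow p$.

\case{Case 2: exactly one of them, say $q$, is in $U$.} Take
$\OR(q;P_q,Q_q\cup K_q)$ if $(q,-1)\in Z$, and
$\AND(q;P_q,\emptyset,Q_q\cup K_q)$ otherwise.

\case{Case 3: both are in $U$.} Since $Z$ contains no clash, we can name them
$q$ and $\non q$ so that neither $(q,-1)$ nor $(\non q,1)$ is in $Z$. Take
$\AND(q;P_q,Q_q,K_q)$. By the exception in the definition of calls,
$K_{\non q}$ is empty, and $K_q$ is empty unless $(q,1)\in Z$. Also
$P_{\non q}=Q_q$ and $Q_{\non q}=P_q$.

\smallskip
These rules create only arcs of $G$. Let $D$ be the result of padding them to
$G$. By \eqref{and}, \eqref{or} and Lemma~\ref{padding}, the following holds
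for every $q\in U$:
\begin{quote}
$\gamma_q$ equals the conjunction or the disjunction of the leaves of the arcs
of $E$ into $q$. It is the conjunction if $(q,1)\in Z$, and the disjunction if
$(q,-1)\in Z$.
\end{quote}
There is at least one such leaf, and all of them refer to literals in $U$. By
induction along the Kleene sequence, $I_D(\partial q)=0$ for all $q\in U$.

Suppose that a total fixpoint $X$ has $X(\partial w)=\eta$. A true conjunction
has only true terms, and a false disjunction has only false terms. So by
induction $X$ meets each of the demands $z_0,\dots,z_n$. Two of these clash.
They cannot be $(q,1)$ and $(q,-1)$. Hence they concern the two literals of an
atom in Case 3, which we name as there.

They cannot be $(q,1)$ and $(\non q,1)$, since \eqref{and} gives
$X(\gamma_q)\le-X(\gamma_{\non q})$. So they are $(q,-1)$ and $(\non q,-1)$.
As $X$ meets $(q,-1)$ and all of $Z$, we have $(q,1)\notin Z$, and so
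$K_q=\emptyset$. Now \eqref{and} gives $X(\gamma_q)=-X(\gamma_{\non q})$,
again a contradiction. Thus no total fixpoint gives $\partial w$ the value
$\eta$, and Lemma~\ref{models}(a) completes the proof.
\end{proof}

\begin{lemma}\label{nontight}
If $G$ is not tight, then for each sign $\eta$ there are $D$ and $w$
satisfying the conclusion of Lemma~\ref{contradictory}.
\end{lemma}

\begin{proof}
Let $q_0\leftarrow q_1\leftarrow\cdots$ be an infinite backward walk of
positive arcs.

\case{Case 1: the walk contains complementary literals.} Choose $i<j$ with
$q_j=\non q_i$ and $j-i$ minimal. Then $U=\{q_{i+1},\dots,q_j\}$ contains no
complementary pair. The twin of the arc from $q_{i+1}$ to $q_i$ goes from
$q_{i+1}$ to $q_j$. It completes a closed walk through all of $U$ with exactly
one negative arc. So $U$ is a core in which every demand is contradictory, and
Lemma~\ref{contradictory} applies.

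\case{Case 2: it does not.} Let $U$ be the set of literals on the walk. For
each $q\in U$, choose $a_q\in U$ with a positive arc to $q$, and take
$\AND(q;\{a_q\},\emptyset,\emptyset)$. For each remaining atom $p$, take
${}\Rightarrow p$. Pad to $G$, but insert $a_q$ into the antecedent of each
new defeasible rule with head $q\in U$. The resulting theory $D$ still has
graph $G$, and Lemma~\ref{padding} still applies. So
$\gamma_q=\partial a_q$ and $\gamma_{\non q}=\neg\partial a_q$ for $q\in U$.
It follows that $I_D$ decides neither $\partial q$ nor $\partial\non q$.

For $q\in U$, every clause for $\mt{defeasibly}(q)$ has as a positive premise
either $\mt{definitely}(q)$, which has no clause, or $\mt{defeasibly}(a_q)$.
Hence no reduct derives any of these atoms. Every stable model therefore makes
$\partial q$ false and $\partial\non q$ true. Take $w=q_0$ if $\eta=1$, and
$w=\non q_0$ if $\eta=-1$.
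\end{proof}

Putting the two directions together gives the main result on $\M$.

\begin{theorem}\label{main}
Let $G$ be a dependency graph and $\eps$ a sign. The following are equivalent.
\begin{itemize}
\item[(a)] $G$ is $\eps$-balanced.
\item[(b)] Every theory $D$ with $G(D)=G$ is $\eps$-exact.
\item[(c)] The line of $(*)$ with sign $\eps$ holds, for all literals, in
every theory $D$ with $G(D)=G$ that has no facts and no strict rules.
\end{itemize}
If $G$ is finite, then (b) and (c) may be restricted to finite theories.
\end{theorem}

\begin{proof}
Theorem~\ref{local} shows that (a) implies (b), and clearly (b) implies (c).
If (a) fails, apply Lemma~\ref{contradictory} or Lemma~\ref{nontight} with
$\eta=-\eps$. We get $D$ and $w$ such that every stable model gives
$\partial w$ the value $\eps$, although $D\not\vdash\eps\partial w$. So (c)
fails.
\end{proof}

For theories without defeaters, cores and demands can be eliminated from the
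statement.

\begin{corollary}\label{parity}
A finite dependency graph $G$ is balanced if
\begin{itemize}
\item[(1)] no cycle consists of positive arcs only, and
\item[(2)] no literal on a cycle has walks of both signs to one and the same
literal.
\end{itemize}
If $G$ has no lone arcs, then these conditions are also necessary for
$\eps$-balance, for either sign $\eps$.
\end{corollary}

\begin{proof}
Condition (1) is tightness. If $(w,\eta)$ is contradictory in a core, then
some $a$ in the core has walks of both signs to $w$. Following arcs backwards
inside the core shows that $a$ is reachable from a cycle. So (2) fails.

Conversely, suppose that there are no lone arcs and that (2) fails, with two
walks ending in $w$. The literals reachable from cycles form a core containing
both walks, and every arc in this core gives calls. So both $(w,1)$ and
$(w,-1)$ are contradictory.
\end{proof}

\begin{example}
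Consider the theory
\[
r_1:{}\Rightarrow p,\qquad r_2:{}\Rightarrow q,\qquad
r_3:p\Rightarrow\neg q,\qquad r_4:q\Rightarrow\neg p,
\]
with $r_3>r_2$ and $r_4>r_1$. It is neither decisive nor complete, since all
four literals are undecided. Its graph satisfies (1) and (2), so it is exact.
Indeed there are two stable models, one accepting $p$ and $\neg q$, the other
$q$ and $\neg p$.

Now add $p\Rightarrow w$ and $q\Rightarrow w$. The graph is still tight and
has no cycle of negative sign, but (2) fails. Both stable models contain
$\mt{defeasibly}(w)$, whereas $+\partial w$ is not provable.
\end{example}

\begin{example}
The defeaters $p\leadsto p$, $\neg p\leadsto\neg q$ and $q\leadsto\neg p$ give
a cycle of three lone arcs through $p$, $\neg p$ and $q$. This violates (2).
However, a core would contain both $p$ and $\neg p$, and there are no twinned
arcs. So the graph has no core, and every theory with this graph is exact.
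\end{example}

\subsection{The Complexity of Exactness}

Conditions (1) and (2) can be tested in polynomial time, by searching the
graph while keeping track of signs. Unless $\mathrm{P}=\mathrm{NP}$, no such
test exists for arbitrary graphs or for individual theories.

\begin{theorem}\label{complexity}
Fix a sign $\eps$.
\begin{itemize}
\item[(a)] Deciding whether a finite dependency graph is $\eps$-balanced is
coNP-complete.
\item[(b)] Deciding whether a finite theory is $\eps$-exact is NP-complete,
even for theories without defeaters whose graph is tight.
\end{itemize}
The same holds for balance and for exactness.
\end{theorem}

\begin{proof}
Both reductions start from a formula $\psi$ in conjunctive normal form, with
variables $v_1,\dots,v_n$ and clauses $c_1,\dots,c_m$. We assume that $m\ge1$
and that no clause is empty or tautological.

(a) Tightness can be tested in polynomial time, and so can the existence of a
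contradictory demand in a guessed core. This gives membership in coNP.

For hardness we use paths avoiding forbidden pairs, in the manner of
\cite{GMO}. Take atoms $u_0,\dots,u_{n+m}$, and an atom $p_o$ for each
occurrence $o$ of a literal in $\psi$. For $1\le i\le n$, join $u_{i-1}$ to
$u_i$ by two paths, one for each truth value of $v_i$. Each passes through the
vertices $\neg p_o$ for the occurrences $o$ that this value falsifies. For
$1\le k\le m$, join $u_{n+k-1}$ to $u_{n+k}$ by one path through $p_o$ for
each occurrence $o$ in $c_k$. Insert fresh atoms so that all these paths have
positive even length, and add an arc from $u_{n+m}$ to $u_0$. Make every arc
negative.

The graph is tight, all its arcs are lone, and every cycle has negative sign.
A cycle without complementary literals exists iff $\psi$ is satisfiable. The
vertices of such a cycle form a core in which every demand is contradictory.
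Conversely, every core contains a cycle, and it contains no complementary
literals because there are no twinned arcs. So the graph is $\eps$-balanced
iff $\psi$ is unsatisfiable.

(b) By Lemma~\ref{models}(a), $D$ is $\eps$-exact iff each claim $x$ with
$I_D(x)\ne\eps$ has value $-\eps$ in some stable model. We can compute $I_D$,
and check guessed stable models, in polynomial time. This gives membership in
NP.

For hardness, take for each variable $v$ two atoms $v^+$, $v^-$ and the rules
\[
{}\Rightarrow v^+,\qquad{}\Rightarrow v^-,\qquad
v^+\Rightarrow\neg v^-,\qquad v^-\Rightarrow\neg v^+,
\]
with no priorities among them. Regard each clause $c$ as an atom. Add
$v^+\Rightarrow c$ if $v$ is a literal of $c$, and $v^-\Rightarrow c$ if
$\neg v$ is. Finally add $\AND(w;\{c_1,\dots,c_m\},\emptyset,\emptyset)$.

The graph is tight, and the undecided literals are the $v^\pm$, the $c_k$, $w$
and $\neg w$. We have $\gamma_{v^+}=\neg\partial v^-$ and
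$\gamma_{v^-}=\neg\partial v^+$. By Lemma~\ref{models}, the stable models
correspond to the truth assignments. In them $\partial c_k$ has the value of
the clause, $\partial w$ has the value of $\psi$, and $\partial\neg w$ has the
opposite value. If $\psi$ is satisfiable, every undecided claim takes both
values, and the theory is exact. Otherwise $\partial w$ is always false and
$\partial\neg w$ is always true, so the theory is $\eps$-exact for neither
sign.
\end{proof}

\subsection{Embedding of Arbitrary Theories}

By Theorem~\ref{main}, an embedding for all theories requires a different
translation. We show that $\M_2$ is one.

\begin{theorem}\label{double}
Let $D$ be any defeasible theory. Then $\M_2(D)$ has a stable model, and for
every literal $q$:
\begin{itemize}
\item[(a)] $D\vdash+\Delta q$ iff $\mt{definitely}(q)$ is in every stable model of $\M_2(D)$;
\item[(b)] $D\vdash-\Delta q$ iff $\mt{definitely}(q)$ is in no stable model of $\M_2(D)$;
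\item[(c)] $D\vdash+\partial q$ iff $\mt{defeasibly}(q)$ is in every stable model of $\M_2(D)$;
\item[(d)] $D\vdash-\partial q$ iff $\mt{defeasibly}(q)$ is in no stable model of $\M_2(D)$.
\end{itemize}
The stable model is unique iff $D$ is complete.
\end{theorem}

\begin{proof}
Move the negations in each $\varphi_x$ inwards. For total valuations $X$ and
$Y$, let $\Psi(X,Y)(x)$ be the value of $\varphi_x$ when unnegated claims are
read in $X$ and negated claims are read in $Y$. With respect to the pointwise
order $\le$, the map $\Psi$ is increasing in $X$ and decreasing in $Y$.

For a valuation $I$, let $I^-$ and $I^+$ result from replacing $0$ by $-1$ and
by $1$, respectively. Both replacements commute with minima and maxima, and
negation exchanges them. Hence
\begin{equation}\label{pair}
\Phi(I)^-=\Psi(I^-,I^+),\qquad\Phi(I)^+=\Psi(I^+,I^-).
\end{equation}

In the ground program $\M_2(D)$, only the instances of $d5$ have a positive
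premise. So its stable models are its supported models. In a supported model,
let $X_i$ be the total valuation given by $\mt{definitely}_i$ and
$\mt{defeasibly}_i$. Clauses $d3$, $d4$, $d8$ and $d7$ determine all other
atoms from $X_0$ and $X_1$. In particular, $\mt{discarded}_i(r)$ holds iff
$X_i(B_r)=-1$. Also $\mt{overruled}_i(q)$ fails iff for each
$s\in R[\non q]$ either $X_{1-i}(B_s)=-1$, or $X_i(B_t)=1$ for some
$t\in R_{sd}[q]$ with $t>s$. Substituting into the remaining clauses, we find
that the stable models correspond bijectively to the solutions of
\begin{equation}\label{system}
X_0=\Psi(X_0,X_1),\qquad X_1=\Psi(X_1,X_0).
\end{equation}

By \eqref{pair}, both $(I_D^-,I_D^+)$ and $(I_D^+,I_D^-)$ solve
\eqref{system}. Next, every solution satisfies
$I_\lambda^-\le X_i\le I_\lambda^+$ for all $\lambda$ and both $i$. This is
clear at stage $0$, and it passes to limits. At a successor stage,
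\[
I_{\lambda+1}^-=\Psi(I_\lambda^-,I_\lambda^+)\le\Psi(X_i,X_{1-i})=X_i
\le\Psi(I_\lambda^+,I_\lambda^-)=I_{\lambda+1}^+ .
\]
Thus a claim decided by $I_D$ has that value in every stable model, while an
undecided claim is false in one stable model and true in another. All the
assertions follow.
\end{proof}

\section{Conclusion}

We have replaced decisiveness by the weakest condition on the signed
dependency graph under which the original meta-program embeds defeasible
logic into the stable model semantics. Without defeaters it is a parity
condition that can be tested efficiently. With defeaters, or for individual
theories, the corresponding decision problems are coNP-complete and
NP-complete.

These limits belong to the translation, and not to the stable model
semantics. With a doubled meta-program of linear ground size, the sceptical
stable conclusions are exactly the conclusions of defeasible logic, for every
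theory.

\end{document}
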